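\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Shimura curves of smooth Jacobians]{Equations for infinitely many Shimura curves consisting of smooth Jacobians in genus~4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Grushevsky and M\"oller found infinitely many Shimura curves contained generically in the locus of genus four Jacobians, by gluing a varying elliptic curve to certain $(1,1,3)$-polarized abelian threefolds. We determine all threefolds for which this gluing yields Jacobians, and show that every point of the resulting curve is then the Jacobian of a smooth curve. We give algebraic equations for all these families and count their hyperelliptic members. We also show that only finitely many other polarization types can lead to such curves.
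\end{abstract}

\maketitle

\section*{Introduction}
The Coleman--Oort conjecture predicts that for large $g$ no positive-dimensional Shimura subvariety of $\cA_g$ is contained generically in the locus $\cJ_g$ of Jacobians of smooth curves. A proof for $g\ge 1000$ is proposed in the preprint \cite{chen}. In genus four, Grushevsky and M\"oller \cite{grmo} wrote down the period matrices of infinitely many Shimura curves contained generically in $\cJ_4$. These are fibers of the Prym map on Pirola's space of cyclic triple covers of elliptic curves \cite{pirola}. They were found independently in \cite{fpp}, and similar fibrations of other families of Galois covers are studied in \cite{fgs}.

All the curves of \cite{grmo} have the following shape. Given an abelian threefold $A$ with a polarization of type $(1,1,d)$, one glues $A$ to the elliptic curve $E_\tau$ along its $d$-torsion, and obtains a principally polarized fourfold $J_A(\tau)$. As $\tau$ runs over the open modular curve $Y(d)$, these fourfolds sweep out a Kuga curve $Z_A\subset\cA_4$. It is a Shimura curve exactly when $A$ is of CM type. The main theorem of \cite{grmo} says that $Z_A$ is a Shimura curve contained generically in $\cJ_4$ for $d=3$ and a dense set of $A$ in a $2$-ball. It does not determine all $A$ that work, it gives no equations for the curves, and the intersections with the reducible and hyperelliptic loci are explicitly left open there.

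We settle these questions. For $\alpha,\beta,\gamma\in\CC$ put
\begin{align*}
P_1&=\alpha(s^3+2)+3\beta s,\qquad P_2=\alpha(10s^2-s^5)+\beta(5s^3+4),\\
R&=\alpha^2(s^4-4s)-6\alpha\beta s^2-3\beta^2+\gamma(s^3-1),\\
\delta&=\gamma^3+3\beta^2\gamma^2+24\alpha^3\beta\gamma+64\alpha^3\beta^3-16\alpha^6,
\end{align*}
where $R$ is regarded as a binary quartic. Let $X_s$ be the curve
\begin{equation}\label{eq:main}
y^3+\big(P_1x^3-3s(s^3+8)\big)y+\tfrac1{12}Rx^6+P_2x^3+2(s^6-20s^3-8)=0 .
\end{equation}
It has the automorphism $\varphi(x,y)=(\rho x,y)$, where $\rho=e^{2\pi i/3}$.

\begin{Thm}\label{thm:main}
For a $(1,1,3)$-polarized abelian threefold $A$ the following are equivalent.
\begin{itemize}
\item[(a)] $J_A(\tau)\in\cJ_4$ for at least five points $\tau\in Y(3)$.
\item[(b)] The entire curve $Z_A$ is contained in $\cJ_4$.
\item[(c)] $A$ is indecomposable, and has an automorphism that is the identity on the kernel of the polarization and has eigenvalues $\rho,\rho,\rho^2$ on one-forms.
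\item[(d)] For some $(\alpha,\beta,\gamma)$ with $\delta\ne0$ and general $s$, the Prym variety of $X_s\to X_s/\varphi$ is $A$.
\end{itemize}
In particular, infinitely many Shimura curves are entirely contained in~$\cJ_4$.
\end{Thm}

\begin{Thm}\label{thm:eq}
Let $\delta\ne0$. The Prym variety $A$ of $X_s\to X_s/\varphi$ does not depend on $s$. There is an isomorphism $\PP^1\setminus\{R=0\}\to Y(3)$, $s\mapsto\tau$, such that $J_A(\tau)=\Jac(X_s)$ for $s^3\ne1,\infty$. These curves $X_s$ are not hyperelliptic, and the remaining points of $Y(3)$ give hyperelliptic Jacobians. There are four such points if $\alpha(\alpha^3+\beta^3)\neq0$, none if $\alpha=\beta=0$, and three otherwise.

If $(\alpha,\beta)\neq(0,0)$, then $R$ has a root $s_0$ with $s_0^3\neq1,\infty$. For $s=s_0$, equation~\eqref{eq:main} defines a smooth Picard quartic whose Jacobian is isogenous to $A$. Every smooth Picard quartic arises in this way, and $Z_A$ is a Shimura curve if and only if the Jacobian of the quartic is of CM type.
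\end{Thm}

For $\alpha=\beta=0$ we recover the Shimura--Teichm\"uller curve of \cite{moellerST}, for which (b) was known. For $(\alpha,\beta,\gamma)=(1,0,0)$ and $s_0=0$ the quartic is $y^3+2x^3y=16$. Its Jacobian has complex multiplication by $\QQ(\zeta_9)$, so this is another Shimura curve.

One would like to know that no $d\neq 3$ occurs at all. We have not been able to prove this, but we obtain the following.

\begin{Thm}\label{thm:d}
Let $A$ be $(1,1,d)$-polarized, with $Z_A$ contained generically in $\cJ_4$. Then $3\le d\le d_0$ for an absolute constant $d_0$. Moreover, $d=3$ if and only if the general curve parameterized by $Z_A$ has a vanishing theta-null.
\end{Thm}

While \cite{grmo} uses Shimura's construction of period matrices, we turn the constancy of $A$ into a system of differential equations for the coefficients of the curve, and integrate it. The first-order condition, that a certain point lies on the quadric containing the canonical curve, is well known; see \cite{kanev}, and \cite{fato}, where it is examined for Pirola's family. The use of a divisor supporting the Kodaira--Spencer class is taken from work on Xiao's conjecture \cite{bgn}. Families of curves whose Jacobians have a fixed part of codimension one were studied in \cite{moellerMI}.

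\subsection*{Notation}
We write ppav for principally polarized abelian variety. Automorphisms preserve the polarization, and \emph{indecomposable} means not a product of polarized abelian varieties of positive dimension. Recall that an abelian subvariety on which the polarization is principal splits off as a factor, and that the indecomposable factors of a ppav are unique. Kuga and Shimura curves are defined as in \cite{grmo}.

A non-hyperelliptic curve $X$ of genus four is identified with its canonical model, which lies on a unique quadric $Q$. It has a vanishing theta-null exactly when $Q$ is a cone, and then $X$ misses the vertex. A Picard quartic is a plane quartic $\ell(y,z)x^3=f(y,z)$.

\medskip
In Section~1 we describe $Z_A$ and prove that (c) implies (b). In Section~2 we derive the differential equations in the presence of a vanishing theta-null. In Section~3 we show that a theta-null must vanish if $d\le3$, and we bound $d$. In Section~4 we solve the equations and finish the proofs.

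\section{Kuga curves with a constant abelian threefold}
Write $A=\CC^3/(\Omega\ZZ^3+\operatorname{diag}(1,1,d)\ZZ^3)$ and $E_\tau=\CC/(\ZZ+\tau\ZZ)$, with coordinates $w$ and $z$. For $k\in\ZZ/d$ let
$$\theta_k(w)=\!\!\sum_{m\in\ZZ^3+(0,0,k/d)}\!\! e^{\pi i m^T\Omega m+2\pi i m^Tw},\qquad
\vartheta_k(z,\tau)=\sum_{n\in k+d\ZZ}e^{\pi i n^2\tau/d+2\pi i nz}.$$
After a linear change of coordinates,
\begin{equation}\label{eq:theta}
\theta(w,z,\tau)=\sum_{k\in\ZZ/d}\theta_k(w)\,\vartheta_k(z,\tau)
\end{equation}
is the Riemann theta function of a ppav, and this is $J_A(\tau)$. The function $\theta$ satisfies the heat equation $\theta_{zz}=4\pi i d\,\theta_\tau$.

The ppav $J_A(\tau)$ is the quotient of $A\times E_\tau$ by the graph of an anti-symplectic isomorphism from the kernel $K(A)$ of the polarization to $E_\tau[d]$. Thus $A$ and $E_\tau$ are complementary abelian subvarieties meeting in $K(A)$. Two such isomorphisms differ by an element of $\operatorname{SL}_2(\ZZ/d)$, so $Z_A$ depends only on~$A$. The forms $dw_1,dw_2,dw_3$ have periods independent of $\tau$.

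By Igusa's theorem \cite{igusa}, the closure of $\cJ_4$ in $\cA_4$ is the zero locus of the Schottky form, a cusp form of weight~$8$. The locus $\cJ_4$ is the open subset of indecomposable ppav in this closure.

\begin{Prop}\label{prop:five}
If $d=3$ and condition (a) holds, then $Z_A$ is contained generically in $\cJ_4$.
\end{Prop}
\begin{proof}
The Hodge bundle of the family over $Y(3)$ is the sum of a trivial bundle and the Hodge bundle of $E_\tau$, and the family degenerates at every cusp. So the Schottky form restricts to a cusp form of weight $8$ for $\Gamma(3)$. If it is nonzero, it has eight zeros on the compactification of $Y(3)$. There are four cusps, so at most four zeros lie in $Y(3)$.
\end{proof}

\begin{Prop}\label{prop:indec}
Let $J$ be a four-dimensional ppav over an algebraically closed field of characteristic $\neq3$. Let $\varphi$ be an automorphism of order three with one-dimensional fixed locus, and $A=(1-\varphi)J$. Then $J$ is decomposable if and only if the polarization is principal on some nonzero abelian subvariety of $A$.
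\end{Prop}
\begin{proof}
Such a subvariety splits off from $J$. Conversely, let $J$ be decomposable. Then $\varphi$ permutes its indecomposable factors, and since $3\nmid4$ there are at least two orbits. Hence $J=J'\times J''$ with both factors nonzero and $\varphi$-stable. On one of them $\varphi$ has finitely many fixed points, and this factor lies in $(1-\varphi)J$.
\end{proof}

\begin{Cor}\label{cor:cb}
Condition (c) implies condition (b).
\end{Cor}
\begin{proof}
The automorphism of $A$ and the identity of $E_\tau$ glue to an automorphism $\varphi$ of $J_A(\tau)$. Its determinant on one-forms is $\rho$. Since $\rho^8\ne1$, every modular form of weight $8$ vanishes at $J_A(\tau)$. By Proposition~\ref{prop:indec}, $J_A(\tau)$ is indecomposable, so it lies in $\cJ_4$.
\end{proof}

The same argument controls reductions modulo primes.

\begin{Cor}
There are infinitely many genus four curves over $\overline\QQ$ with Jacobian of CM type and with potentially good reduction at all primes not dividing $3$.
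\end{Cor}
\begin{proof}
The curve $C:y^2+y=x^9$ has good reduction outside $3$, and $x\mapsto\rho x$ has eigenvalues $\rho,\rho^2,1,\rho$ on its one-forms. The Prym variety $A$ satisfies (c) and has complex multiplication by $\QQ(\zeta_9)$. For each CM point $\tau$ we obtain a curve $X$ with Jacobian $J_A(\tau)$ of CM type, and these Jacobians fall into infinitely many isogeny classes.

Over a suitable number field, $J_A(\tau)$ has good reduction everywhere. At a prime not dividing $3$, the reduction of $A$ embeds into the reductions of both $J_A(\tau)$ and $\Jac(C)$, with the same polarization. The latter is indecomposable, hence so is the former by Proposition~\ref{prop:indec}. The stable reduction of $X$ is therefore of compact type with indecomposable Jacobian, that is, smooth.
\end{proof}

\section{Genus four curves with three one-forms of constant periods}
Let $\cX\to\Delta$ be a non-constant family of smooth genus four curves over a disc with coordinate $t$. We freely replace $\Delta$ by a smaller disc around a general point. In particular the Kodaira--Spencer class $\xi$, viewed as a linear form on $H^0(X_t,2K)$, is nowhere zero. Let $W$ be a subbundle of the Hodge bundle preserved by the Gauss--Manin connection $\nabla$. We say that an effective divisor $D\subset\cX$, finite over $\Delta$, \emph{supports} $\xi$ if $\xi$ vanishes on $H^0(X_t,2K-D)$ for all $t$.

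\begin{Prop}\label{prop:L}
If $D$ supports $\xi$, there is a meromorphic vector field $L$ on $\cX$ with $Lt=1$ and poles bounded by $D$. For every section $\eta$ of $W$, the Lie derivative of $\eta$ as a relative form is
$$L\eta=\nabla\eta+d\psi,$$
where $\psi$ is a function with poles bounded by $D$. If $\eta$ vanishes on $D$, then $L\eta=\nabla\eta$.
\end{Prop}
\begin{proof}
The obstruction to lifting $\partial_t$ to such a vector field is the image of $\xi$ in $H^1(X_t,T_{X_t}(D))$, which is zero by Serre duality.

Let $\eta_i$ be a flat frame of $W$. Integrating $\eta_i$ along the fibers, starting from a section, gives a multivalued function on $\cX$ whose branches differ by constants. Its differential is a closed holomorphic form $\tilde\eta_i$ lifting $\eta_i$. For $\eta=\sum f_i(t)\eta_i$, Cartan's formula gives the claim with $\psi=\sum f_i\,\tilde\eta_i(L)$. The polar part of $L$ is tangent to the fibers. So if $\eta$ vanishes on $D$, then $\psi$ is holomorphic, hence constant on fibers.
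\end{proof}

Since $\xi\neq0$, the field $L$ does have a pole. We may assume that the components of $D$ are disjoint sections. Near one of them, given by $\zeta=0$, write $L=\partial_t+\chi\partial_\zeta$. Then $L(f\,d\zeta)=(f_t+(\chi f)_\zeta)\,d\zeta$. Thus, if $L$ has a pole of exact order $m\geq1$ along this section, then
\begin{equation}\label{eq:ord}
\operatorname{ord}(L\eta)=\operatorname{ord}(\eta)-m-1\qquad\text{whenever }\operatorname{ord}(\eta)\ne m .
\end{equation}

For the rest of this section $W$ has rank three. Let $p$ be the point of canonical space $\PP^3$ at which all forms in $W$ vanish. The form $(\eta,\eta')\mapsto\xi(\eta\eta')$ has $W$ in its kernel, so it is a multiple of evaluation at $p$.

\begin{Prop}\label{prop:p}
For general $t$ the curve $X_t$ is not hyperelliptic, and $p\in Q\setminus X_t$.
\end{Prop}
\begin{proof}
We first show that no reduced divisor $D$ on which $W$ vanishes supports $\xi$. Otherwise $L$ has a simple pole along some section $q$ in $D$, and $L$ preserves $W$. The three vanishing orders of $W$ at $q$ are positive, and by \eqref{eq:ord} each order $k\geq2$ is accompanied by the order $k-2$. So they are $1,3,5$, and the Weierstrass gaps at $q$ are $1,2,4,6$. This is absurd, because $3$ is not a gap while $6$ is.

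If $X_t$ is not hyperelliptic, then $H^0(2K)=\Sym^2H^0(K)/\langle Q\rangle$, so $p\in Q$. If $p\in X_t$ for all $t$, then $D=p$ is a divisor of the kind just excluded.

Suppose that all fibers are hyperelliptic. Then $\xi$ kills the anti-invariant quadratic differentials, and the invariant ones are the image of $\Sym^2H^0(K)$. Since $\xi\ne0$, the point $p$ lies on every quadric containing the canonical twisted cubic, hence on the cubic itself. Its reduced preimage $D$ in $X_t$ supports $\xi$, and $W$ vanishes on $D$. This is again excluded.
\end{proof}

\begin{Prop}\label{prop:ode}
Suppose that $Q$ is a cone for general $t$. After a change of parameter, $X_t$ is given by
\begin{equation}\label{eq:F}
F=y^3+(ax^3+u)y+bx^6+cx^3+v=0,
\end{equation}
the bundle $W$ is spanned by $\omega,x\omega,y\omega$ with $\omega=dx/F_y$, and
\begin{equation}\label{eq:ode}
\dot u=18v,\quad\dot v=-4u^2,\quad\dot a=9c,\quad\dot c=-5au,\quad\dot b=-a^2 .
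\end{equation}
Conversely, along any solution of \eqref{eq:ode} for which the curves \eqref{eq:F} are smooth of genus four, one has
\begin{equation}\label{eq:GM}
\nabla\omega=-3y\omega,\qquad\nabla(x\omega)=0,\qquad\nabla(y\omega)=3u\,\omega .
\end{equation}
\end{Prop}
\begin{proof}
Choose a line of $Q$ through $p$, and let $D$ be the divisor of degree three that it cuts on $X_t$. A quadric containing $D$ contains the line, and hence $p$. So $D$ supports $\xi$, and we obtain a vector field $L$.

Parameterize the cone by $(1:x:x^2:y)$, with the chosen line at $x=\infty$. Then $X_t$ has an equation
$$F=y^3+f_2(x)y^2+f_4(x)y+f_6(x),\qquad\deg f_i\le i .$$
Its one-forms are spanned by $\omega,x\omega,x^2\omega,y\omega$, where $\omega=dx/F_y$ has divisor $2D$. Moreover $H^0(D)=\langle1,x\rangle$.

The forms $\omega$ and $x\omega$ lie in $W$ and vanish on $D$, so $L\omega$ and $L(x\omega)$ lie in $W$. A third generator $\eta$ of $W$ vanishes at no point of $D$, since $p\notin X_t$. Thus $L\eta$ has a pole by \eqref{eq:ord}, and $L\eta\in W+\kappa\,dx$ with $\kappa\ne0$. Changing the parameter, we make $\kappa=1$.

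If $p$ were the vertex, we could take $\eta=x^2\omega$. Then $L\omega/\omega$ and $Lx$, and hence $L\eta/\omega$, would be polynomials in $x$. But $dx/\omega=F_y$ is not. So $p$ is not the vertex, and after adding a multiple of $x^2$ to $y$ we have $\eta=y\omega$. It follows that
\begin{equation}\label{eq:Lxy}
L\omega=\ell_0\omega,\qquad Lx=\ell_1-x\ell_0,\qquad Ly=\ell_2-y\ell_0+F_y,
\end{equation}
with $\ell_i$ affine-linear in $x,y$. These formulas extend $L$ to $(t,x,y)$-space, and $F$ divides $LF$.

Give $x$ and $y$ the weights $1$ and $2$, and write the part of $F$ of weight six as $x^6f(y/x^2)$. The monic cubic $f(\sigma)$ defines $D$ on the line, and $b:=f(0)\ne0$ because $p\notin X_t$. We claim that $f$ has simple roots. At a point of multiplicity $k$ in $D$, the functions $x$ and $y$ have poles of exact orders $k$ and $2k$. The form $L(y\omega)$ has a pole of order $k+1$, like $dx$. By \eqref{eq:ord}, $L$ has a pole of order $k$, and so $\ell_0=L\omega/\omega$ has a pole of order $k+1$. But the pole order of $\ell_0$ is $0$, $k$ or $2k$. Hence $k=1$.

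Let $-\mu$ be the coefficient of $y$ in $\ell_0$. The terms of weight eight in $LF$ show that $f$ divides $f'\cdot(f'-\mu\sigma^2)$. As $f$ and $f'$ are coprime, $\mu=3$ and $f=\sigma^3+b$.

In particular $\deg f_2\le1$ and $\deg f_4\le 3$. Replacing $y$ by $y+f_2/3$ and translating $x$, we get
$$F=y^3+g(x)y+h(x),\qquad g=\sum_{i\le3}g_ix^i,\qquad h=bx^6+\sum_{i\le4}h_ix^i .$$
Rescaling $x$ and $y$ by functions of $t$, we remove the monomial $x$ from $Lx$ and the monomial $y$ from $Ly$. We then restore $\kappa=1$. None of these changes affects the shape of \eqref{eq:Lxy}. So
$$L=\partial_t+(3xy+\lambda x^2+\nu y+\varepsilon)\partial_x+(6y^2+\lambda xy+g+l)\partial_y,$$
where $\lambda,\nu,\varepsilon$ are functions of $t$ and $l$ is affine-linear in $x$.

The polynomial $LF-18yF$ is a multiple of $F$ of weight at most seven. Its part of weight seven is $6b\lambda x^7+6b\nu x^5y+3\lambda xy^3$. This must be proportional to $x(y^3+bx^6)$, so $\lambda=\nu=0$. Now $LF-18yF$ has degree at most two in $y$, so it is zero. The coefficients of $y^2$, $y$ and $1$ give
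$$l=3g-xg',\qquad\dot g=3(6h-xh')-\varepsilon g',\qquad\dot h=-(4g-xg')g-\varepsilon h'.$$
The first equation gives $g_2=0$. The coefficient of $x^5$ in the third gives $\varepsilon=0$. The second then gives $h_4=h_2=0$ and $\dot g_1=15h_1$. The coefficient of $x^2$ in the third gives $3g_1^2=0$, so $g_1=h_1=0$. Thus $F$ has the form \eqref{eq:F}, and the remaining coefficients give \eqref{eq:ode}.

Conversely, if \eqref{eq:ode} holds, then $L=\partial_t+3xy\,\partial_x+(6y^2+ax^3+4u)\partial_y$ satisfies $LF=18yF$ and has divergence $15y$. As $\omega$ is, up to sign, the residue of $dx\wedge dy/F$, we get $L\omega=-3y\omega$. Hence $L(x\omega)=0$ and $L(y\omega)=3u\,\omega+dx$. Integrating over cycles in the affine part of the curve gives~\eqref{eq:GM}.
\end{proof}

\begin{Rem}\label{rem:prym}
On a smooth curve \eqref{eq:F}, the automorphism $\varphi$ fixes $x^2\omega$ and has eigenvalues $\rho,\rho^2,\rho$ on $\omega,x\omega,y\omega$. The quotient is an elliptic curve $E$, and the cover is totally ramified at the three points with $x=0$. So $E$ embeds in the Jacobian, and its tangent line is the annihilator of $W$. The complementary abelian subvariety is the Prym variety $A$, of type $(1,1,3)$. The automorphism is the identity on $K(A)=A\cap E$. If $A$ were decomposable, one of its factors would be principally polarized and would split off from the Jacobian. Hence $A$ satisfies~(c). By \eqref{eq:GM}, $A$ is constant along the solutions of \eqref{eq:ode}.
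\end{Rem}

\section{The degree of the polarization}
Suppose that $Z_A$ is contained generically in $\cJ_4$. Near a general $\tau$ we have $J_A(\tau)=\Jac(X_\tau)$ for a family as in the previous section. Here $W=\langle dw_1,dw_2,dw_3\rangle$, and $p$ is the direction $\partial_z$.

We use the following theorem of Kempf \cite{kempf}. If $Q$ is smooth, the theta divisor $\Theta$ has two singular points, and at each of them the quadratic and cubic terms of the theta function cut out the canonical curve. The quadratic term is $Q$.

Here is a short argument for the cubic term $C$. Let $x,y$ be the two trigonal maps, with $x$ corresponding to the singular point $e$. Let $q_\pm=q\pm\epsilon$ in a local coordinate at a point $q$ with canonical image $\dot q$. The point $e+q_+-q_-=e+2\epsilon\dot q+O(\epsilon^3)$ lies on $\Theta$, so $C(\dot q)=0$. The tangent hyperplane to $\Theta$ there is $dQ(\dot q)+2\epsilon\,dC(\dot q)+O(\epsilon^2)$. By Riemann's description it is also the tangent plane to $Q$ at $(x(q_-),y(q_+))$, which moves to first order in $\epsilon$. So $C$ is not a multiple of $Q$.

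\begin{Prop}\label{prop:cone}
If $d\le3$, then $Q$ is a cone.
\end{Prop}
\begin{proof}
Suppose that $Q$ is smooth, and let $e(\tau)=(w(\tau),z(\tau))$ be a singular point of $\Theta$, depending holomorphically on $\tau$. By Kempf's theorem and Proposition~\ref{prop:p},
$$\theta=\theta_z=\theta_{zz}=0,\qquad\theta_{zzz}\ne0\qquad\text{at }e(\tau).$$
Differentiating $\theta_z(e(\tau),\tau)=0$ and using the heat equation gives
$$\sum_j\theta_{zw_j}\dot w_j+\frac{\theta_{zzz}}{4\pi i d}=0 .$$
Hence $w(\tau)$ is not constant.

The function $z\mapsto\theta(w(\tau),z,\tau)$ is a nonzero section of a line bundle of degree $d$ on $E_\tau$, and it has a triple zero. So $d=3$, and $z(\tau)$ is a flex of the plane cubic parameterized by $(\vartheta_0:\vartheta_1:\vartheta_2)$. This cubic belongs to the Hesse pencil, so its flexes are the nine base points of the pencil. The image $(c_0:c_1:c_2)$ of $z(\tau)$ is therefore independent of $\tau$. By \eqref{eq:theta}, the fixed divisor $S=\{\sum c_k\theta_k=0\}\subset A$ is singular at $w(\tau)$ for all $\tau$. It thus has infinitely many singular points.

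Now fix $\tau$. Then $S$ is the scheme-theoretic intersection of $\Theta$ with a translate of $A$. A singular point of $S$ is either one of the two singular points of $\Theta$, or a smooth point of $\Theta$ with tangent hyperplane $dz=0$. In the second case the corresponding effective divisor of degree three is contained in the divisor of the form $dz$ on $X_\tau$. There are only finitely many such divisors, a contradiction.
\end{proof}

\begin{Prop}\label{prop:bound}
Only finitely many values of $d$ occur.
\end{Prop}
\begin{proof}
We use the following consequence of the Ax--Lindemann theorem \cite{pt}, see \cite[Th\'eor\`eme~4.1]{ullmo} and \cite[Theorem~12.2]{gao}. For a closed subvariety of $\cA_4$ there are finitely many semisimple $\QQ$-subgroups $G\subset\Sp_8$ such that each of its maximal weakly special subvarieties is the image of an orbit of one of the groups $G(\RR)^+$. Here $G$ is normalized by the Hodge circle at each point of the orbit.

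We apply this to the closure of $\cJ_4$. After a translation by $\Sp_8(\ZZ)$, the half-plane uniformizing $Z_A$ lies in one of these orbits. Write $\QQ^8=H_E\oplus H_A$ for the rational homology of $E_\tau\times A$, and identify $\mathfrak{sp}_8$ with $\Sym^2\QQ^8$. The tangent space of the half-plane generates $\mathfrak{sl}(H_E)_\RR$, so $\mathfrak g=\operatorname{Lie}G$ contains $\mathfrak{sl}(H_E)$. Decomposing $\mathfrak g$ under this subalgebra gives
$$\mathfrak g=\Sym^2H_E\oplus(H_E\otimes N)\oplus\mathfrak g_0,\qquad N\subset H_A,\quad\mathfrak g_0\subset\Sym^2H_A,$$
where $N$ is a sub-Hodge structure. If $N=0$, then $\mathfrak{sl}(H_E)$ is one of the finitely many simple ideals of the algebras $\mathfrak g$. It determines $H_E$, and hence $d$.

It remains to exclude $N\ne0$. In that case, taking brackets shows that $\mathfrak g$ contains $\mathfrak{sp}(H_E\oplus N)$. So a general curve $X$ on $Z_A$ deforms over an open subset of the Siegel space of $H_E\oplus N$. The Kodaira--Spencer map has image $\Sym^2T$, where $T$ is the tangent space of the abelian subvariety with homology $H_E\oplus N$. The annihilator $W'$ of $T$ is preserved by $\nabla$. Since $Q$ vanishes on $T$, the space $\PP(T)$ is a line of $Q$. Thus $W'$ has rank two and defines a map of degree three to $\PP^1$.

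Choose a point $q\in X\cap\PP(T)$, holomorphically on an open subset of the base, and integrate the line field spanned by $q^2\in\Sym^2T$. This gives a non-constant one-parameter family in which the divisor $q$ supports $\xi$ and $W'$ vanishes on $q$. By Proposition~\ref{prop:L}, $L$ kills a flat frame $\eta_1,\eta_2$ of $W'$. It therefore kills the functions $x=\eta_1/\eta_2$ and $y=\eta_1/dx$. They generate the function field, since $x$ has prime degree and $\eta_1$ is not a pullback from $\PP^1$. Applying $L$ to the minimal polynomial of $y$ over $\CC(x)$ shows that its coefficients do not depend on $t$. So the family is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d}]
The general curve is not hyperelliptic by Proposition~\ref{prop:p}. If its quadric is a cone, then Proposition~\ref{prop:ode} and Remark~\ref{rem:prym} identify $E_\tau$ with $E$ and $A$ with the Prym variety, so $d=3$. The rest follows from Propositions~\ref{prop:cone} and~\ref{prop:bound}.
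\end{proof}

\section{Equations for the Kuga curves}
We first decide when the curve \eqref{eq:F}, closed up in the cone, is smooth. At infinity the condition is $b\ne0$, and on the line $x=0$ it is $4u^3+27v^2\ne0$. Moreover
$$4bF=(2bx^3+ay+c)^2-G(y),\qquad G(y)=(ay+c)^2-4b(y^3+uy+v).$$
So the curve is smooth if and only if $b\,(4u^3+27v^2)\disc G\ne0$. In that case $E$ is the double cover of the $y$-line defined by $\sqrt G$.

The quotient $I=\disc(G)/b$ is a polynomial in $a,b,c,u,v$, and
\begin{equation}\label{eq:b0}
I|_{b=0}=16a^3(va^3-ua^2c-c^3).
\end{equation}

\begin{Prop}\label{prop:solve}
The functions $4u^3+27v^2$ and $I$ are first integrals of \eqref{eq:ode}. Up to rescaling the coordinates and changing the parameter, the solutions with $4u^3+27v^2\ne0$ are exactly the families \eqref{eq:main} with $s^3\neq1,\infty$. For them, $I\ne0$ if and only if $\delta\ne0$.
\end{Prop}
\begin{proof}
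The claim about $4u^3+27v^2$ is immediate. For $I$, the equations \eqref{eq:ode} give
$$\dot G+\Big(6y^2+4u-\frac{a(ay+c)}{2b}\Big)G'=\Big(18y-\frac{a^2}b\Big)G .$$
This determines the motion of the roots $y_i$ of $G$ where they are distinct. As $\sum y_i=a^2/(4b)$, the logarithmic derivative of $\prod_{i<j}(y_i-y_j)^2$ is
$$24\sum y_i-3a^2/b=-3\dot b/b .$$
Hence $I=4^4b^3\prod_{i<j}(y_i-y_j)^2$ is constant.

The substitution $(u,v,a,c,b,t)\mapsto(k^2u,k^3v,a,kc,b/k,t/k)$ preserves \eqref{eq:ode} and amounts to rescaling $x$ and $y$. So we may assume $4u^3+27v^2=-6912$. Put $T=s^3-1=r^2$, let $\dot s=-12r$, and set
\begin{equation}\label{eq:sol}
\begin{gathered}
u=-\frac{3s(s^3+8)}{r^2},\qquad v=\frac{2(s^6-20s^3-8)}{r^3},\\
a=\frac{P_1}{r^{3/2}},\qquad c=\frac{P_2}{r^{5/2}},\qquad b=\frac R{12r^2}.
\end{gathered}
\end{equation}
Differentiation gives $\dot u=18v$ and $\dot v=-4u^2$. The identity
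$$(s^6-20s^3-8)^2-s^3(s^3+8)^3=-64T^3$$
gives $4u^3+27v^2=-6912$. The other three equations of \eqref{eq:ode} become
$$3P_2=9s^2P_1-4TP_1',\qquad 15s^2P_2-4TP_2'=5s(s^3+8)P_1,$$
$$TR'-3s^2R=P_1^2,$$
and these are checked by expanding. Replacing $y$ by $y/r$ and $x^3$ by $x^3/r^{1/2}$ turns $r^3F$ into the left-hand side of \eqref{eq:main}.

Every initial condition is attained. Indeed, $(s,r)\mapsto(u,v)$ is a non-constant map of elliptic curves, and $u$ has poles exactly where $s^3=1,\infty$. For fixed $s$, the linear map $(\alpha,\beta)\mapsto(P_1,P_2)$ has determinant $8T^2\neq0$, and $\gamma$ can be used to prescribe $b$.

Finally we evaluate $I$ at $s=0$. There the coefficients of \eqref{eq:main} are
$$(a,c,u,v,b)=\big(2\alpha,\,4\beta,\,0,\,-16,\,-(3\beta^2+\gamma)/12\big).$$
For these values $G/4=-by^3+\alpha^2y^2+4\alpha\beta y-4\gamma/3$, which has discriminant $4b\delta$. The rescaling by $r$ changes $I$ only by a power of $r$. So on \eqref{eq:sol} the integral $I$ is a nonzero constant multiple of $\delta$.
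\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). By Propositions~\ref{prop:five}, \ref{prop:cone} and~\ref{prop:ode}, the curves $X_\tau$ locally form a solution of \eqref{eq:ode}. By Remark~\ref{rem:prym} their Prym variety is $A$. They are smooth, so Proposition~\ref{prop:solve} gives (d). Next, (d) implies (c) by Remark~\ref{rem:prym}, and (c) implies (b) by Corollary~\ref{cor:cb}. Clearly (b) implies (a). The infinitely many Shimura curves of \cite{grmo} satisfy (a), which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
By Proposition~\ref{prop:solve}, $X_s$ is a smooth canonical curve for all finite $s$ with $RT\ne0$. By Remark~\ref{rem:prym} its Prym variety $A$ is constant, so locally $\Jac(X_s)=J_A(\tau(s))$.

We compute the $j$-invariant of $E$. From the coefficients of $G$, it is a constant multiple of $c_4^3/(b^3I)$, where
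$$c_4=a^4+24abc-48ub^2=\dot b^2-\tfrac43b\ddot b-48ub^2=\frac{3R'^2-4RR''}{3T}.$$
The last equality follows by substituting \eqref{eq:sol}. Hence
\begin{equation}\label{eq:j}
j(E)=\frac{(3R'^2-4RR'')^3}{\delta R^3}.
\end{equation}
The constant is fixed by the case $(\alpha,\beta,\gamma)=(0,0,1)$. There $R=s^3-1$, and both sides equal $27s^3(s^3+8)^3/(s^3-1)^3$. This is the $j$-invariant of the Hesse pencil, that is, the Galois covering of the $j$-line by $Y(3)$.

In general, the quadratic invariant of the binary quartic $R$ is $0$, its cubic invariant is $\delta/16$, and $3R'^2-4RR''$ is a multiple of its Hessian. So a linear substitution takes $R$ to $s^3-1$, and \eqref{eq:j} is invariant under such substitutions. This identifies $\PP^1\setminus\{R=0\}$ with $Y(3)$ over the $j$-line. After a deck transformation this identification agrees with $\tau(s)$ locally, and then $\Jac(X_s)=J_A(\tau)$ wherever $X_s$ is smooth.

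Now let $s_1^3\in\{1,\infty\}$ and $R(s_1)\neq0$. By Theorem~\ref{thm:main}, $X_s$ tends to a smooth curve as $s\to s_1$. The three fixed points of $\varphi$ remain distinct in the limit. If the limit were not hyperelliptic, they would also remain distinct from the vertex of the cone. These four points lie on the line $x=0$, at the roots of $y^3+uy+v$ and at $y=\infty$. So $u^3/(4u^3+27v^2)$ would stay bounded, contrary to \eqref{eq:sol}. Thus the limit is hyperelliptic. The leading coefficient of $R$ is $\alpha^2$, and $R(s_1)=-3(\alpha s_1^2+\beta)^2$ for $s_1^3=1$. This gives the stated count. As $R$ has four distinct roots, it also gives the existence of $s_0$.

At $s=s_0$ we have $b=0$, and the curve is
$$(ay+c)x^3+y^3+uy+v=0 .$$
By \eqref{eq:b0}, the condition $I\neq0$ says that $a\ne0$ and that $-c/a$ is not a root of $y^3+uy+v$. Together with $4u^3+27v^2\ne0$, this says exactly that the curve is a smooth Picard quartic. Every smooth Picard quartic can be written in this form, and can thus be taken as an initial condition for \eqref{eq:ode}.

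By \eqref{eq:GM}, a flat frame of $W$ extends across $s_0$, where it gives a basis of the one-forms on the quartic. Every cycle on the affine quartic deforms to the nearby fibers. So the period lattice of the quartic is contained in the period lattice of $W$, which is that of $\Jac(X_s)/E$. The Jacobian of the quartic is therefore isogenous to $A$. Finally, $Z_A$ contains a CM point if and only if $A$ is of CM type.
\end{proof}

\begin{Rem}
By Theorem~\ref{thm:d}, any further curve $Z_A$ contained generically in $\cJ_4$ would have $4\le d\le d_0$, and its general member would lie on a smooth quadric. We know no such example. Our proof gives no explicit value for $d_0$.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{bgn} M.~\'A. Barja, V. Gonz\'alez-Alonso, J.~C. Naranjo, \emph{Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. 739 (2018).
\bibitem{chen} J. Chen, \emph{On the Coleman--Oort conjecture}, preprint, arXiv:2612.29287.
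\bibitem{fato} F.~F. Favale, S. Torelli, \emph{Covering of elliptic curves and the kernel of the Prym map}, arXiv:1703.06805.
\bibitem{fgs} P. Frediani, A. Ghigi, I. Spelta, \emph{Infinitely many Shimura varieties in the Jacobian locus for $g\le4$}, arXiv:1910.13245.
\bibitem{fpp} P. Frediani, M. Penegini, P. Porru, \emph{Shimura varieties in the Torelli locus via Galois coverings of elliptic curves}, arXiv:1508.00730.
\bibitem{gao} Z. Gao, \emph{Towards the Andr\'e--Oort conjecture for mixed Shimura varieties: the Ax--Lindemann theorem and lower bounds for Galois orbits of special points}, J. Reine Angew. Math. 732 (2017).
\bibitem{grmo} S. Grushevsky, M. M\"oller, \emph{Explicit formulas for infinitely many Shimura curves in genus 4}, arXiv:1510.05674.
\bibitem{igusa} J. Igusa, \emph{On the irreducibility of Schottky's divisor}, J. Fac. Sci. Univ. Tokyo 28 (1981).
\bibitem{kanev} V. Kanev, \emph{Hurwitz spaces of quadruple coverings of elliptic curves and the moduli space of abelian threefolds $\cA_3(1,1,4)$}, arXiv:math/0308006.
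\bibitem{kempf} G. Kempf, \emph{The equations defining a curve of genus 4}, Proc. Amer. Math. Soc. 97 (1986).
\bibitem{moellerMI} M. M\"oller, \emph{Maximally irregularly fibred surfaces of general type}, arXiv:math/0209120.
\bibitem{moellerST} M. M\"oller, \emph{Shimura and Teichm\"uller curves}, J. Mod. Dyn. 5 (2011).
\bibitem{pt} J. Pila, J. Tsimerman, \emph{Ax--Lindemann for $\cA_g$}, Ann. of Math. 179 (2014).
\bibitem{pirola} G.~P. Pirola, \emph{On a conjecture of Xiao}, J. Reine Angew. Math. 431 (1992).
\bibitem{ullmo} E. Ullmo, \emph{Applications du th\'eor\`eme d'Ax--Lindemann hyperbolique}, Compos. Math. 150 (2014).
\end{thebibliography}

\end{document}
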